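\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0ex,topsep=0ex,parsep=0.4ex}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Forb}{{\rm Forb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Vertex-Ramsey classes with one forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is vertex Ramsey if, for each member $B$ and each $k$, it has a member whose every vertex $k$-colouring contains a monochromatic induced copy of $B$. We determine all graphs $H$ for which the graphs with no induced $H$ form such a class. If $H$ has at least four vertices, this happens exactly when $H$ or its complement is $2$-connected, or $H$ has no nontrivial module. This completes a classification left open by R\"odl, Sauer, and Zhu in 1995.
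\end{abstract}

\section{Introduction}
Throughout, graphs are finite and nonempty, and a \emph{copy} is an induced copy. A graph is \emph{$H$-free} if it has no copy of $H$, and $\Forb(H)$ is the class of $H$-free graphs. A class is \emph{vertex Ramsey} if for every member $B$ and every positive integer $k$ it has a member in which every colouring of the vertices with $k$ colours yields a monochromatic copy of $B$. A \emph{module} of $H$ is a vertex set $X$ such that each vertex outside $X$ is adjacent to all of $X$ or to none of it. It is \emph{nontrivial} if $2\le |X|<|V(H)|$, and $H$ is \emph{prime} if it has no nontrivial module. We write $P_n$ for the path on $n$ vertices.

\begin{theorem}\label{main}
The class $\Forb(H)$ is vertex Ramsey if and only if $H$ or its complement is $2$-connected, or $H$ is prime, or $H$ or its complement is $P_3$.
\end{theorem}

Deciding which hereditary classes are vertex Ramsey is a basic question of structural Ramsey theory, and classes with one forbidden graph have received particular attention; see the account in \cite{G}. Folkman \cite{Folk} proved that $\Forb(H)$ is vertex Ramsey when $H$ is complete, and Ne\v set\v ril and R\"odl \cite{NR} extended this to all $2$-connected $H$. R\"odl and Sauer \cite{RS} proved that it is not vertex Ramsey when $H\neq P_3$ has a cut vertex adjacent to all other vertices. Up to complementation, this leaves the connected graphs with a cut vertex adjacent to all other vertices except exactly one. We call these graphs \emph{exceptional}. R\"odl, Sauer, and Zhu \cite{RSZ} obtained a negative answer for a large subclass of them; see also \cite{SZ}. To our knowledge the general case has remained open since then.

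For prime graphs the answer is positive by a standard substitution argument. Our contribution is a negative answer for every other exceptional graph, in a stronger form. An \emph{amalgam} of two rooted graphs $B_1$ and $B_2$ is a graph covered by a copy of $B_1$ and a copy of $B_2$ that have the same root and no other common vertex. Arbitrary edges are allowed between their non-root vertices.

\begin{theorem}\label{amalgam}
If $H$ is exceptional and not prime, then there are two rooted $H$-free graphs with no $H$-free amalgam.
\end{theorem}

We use an idea with which Axenovich and Schmitteckert \cite{AS} distinguished the vertex Ramsey classes of non-isomorphic graphs. They plant a part of a graph along a hypergraph of large girth, complete each copy of that part with its own new vertices, and exclude unwanted subgraphs by comparing the orders of blocks. We do this in the complement, with one root common to all completed copies. In an $H$-free amalgam, many vertices of the resulting graph have a common neighbourhood $Y$ in the second graph. We choose the second graph so that $Y$ can be neither large nor small.

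Section \ref{sec:notation} contains the notation and the hypergraph construction. We deduce Theorem \ref{main} from Theorem \ref{amalgam} in Section \ref{sec:main} and prove Theorem \ref{amalgam} in Section \ref{sec:amalgam}. Section \ref{sec:remarks} lists some consequences.

\section{Notation and basic properties}\label{sec:notation}
We write $|G|$ for the order of $G$, $\ov G$ for its complement, $G+G'$ for a disjoint union, and $G\vee G'$ for a join. To \emph{substitute} $G'$ for a vertex of $G$ is to replace that vertex by a module inducing $G'$ and having the same neighbours. A vertex is \emph{dominating} if it is adjacent to all other vertices. Every copy comes with an isomorphism, so its vertices may be called by their original names.

The use of amalgams to refute the Ramsey property goes back to \cite{RS,RSZ}. We include the short argument.

\begin{lemma}\label{ramsey-amalgam}
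If $H$ is connected and $\Forb(H)$ is vertex Ramsey, then any two rooted $H$-free graphs $B_1$ and $B_2$ have an $H$-free amalgam.
\end{lemma}

\begin{proof}
The graph $B_1+B_2$ is $H$-free. Let $G$ be an $H$-free graph that is Ramsey for it with $2|B_1|$ colours. For each vertex $x$ that is the root of a copy of $B_1$, fix one such copy $K_x$. Give all other vertices colour $0$. Draw an arc from $x$ to each vertex of $K_x-x$. The underlying graph of this digraph is $2(|B_1|-1)$-degenerate, so we can colour the uncoloured vertices with $1,\dots,2|B_1|-1$ so that no arc is monochromatic. A monochromatic copy of $B_1+B_2$ does not have colour $0$. If $x$ is the root of its copy of $B_2$, then that copy meets $K_x$ only in $x$.
\end{proof}

The edges of our hypergraphs are $h$-tuples of distinct vertices. A hypergraph has \emph{girth greater than $g$} if its incidence graph has no cycle of length at most $2g$. We need a variant of the random hypergraphs of Erd\H os and Hajnal \cite{EH}.

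\begin{lemma}\label{hypergraph}
Let $h\ge2$, $g\ge3$, and $0<\eps\le1/2$. For all large $n$ there is an $h$-uniform hypergraph on $n$ vertices, of girth greater than $g$ and maximum degree at most $\log^3n$, with the following property. If $S$ and $T$ are disjoint vertex sets with $|S|\ge\eps n$, $T\ne\emptyset$, and $|S\cup T|\ge n-1$, then for each $i\in[h]$ at least three edges have their $i$th vertex in $T$ and all their other vertices in $S$.
\end{lemma}

\begin{proof}
Include each tuple independently with probability $\lambda/n^{h-1}$, where $\lambda=\log^2n$. By Chernoff's inequality, the degree bound holds with high probability. For given $S,T,i$ with $|T|=t$, the expected number of suitable edges is at least $ct\lambda$, where $c=(\eps/2)^{h-1}$. There are fewer than $ct\lambda/2$ of them with probability at most $e^{-ct\lambda/8}$. There are at most $hn^{t+2}$ choices of $S,T,i$ for each $t$, so with high probability this never happens.

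The expected number of sets of $m$ edges covering at most $(h-1)m-1$ vertices is $O(\lambda^m/n)$. With high probability there is no such set with $m\le2g$. Then no set of at most $2g$ edges has a connected incidence graph with two distinct cycles. Consequently, all edges through a given vertex that lie on cycles with at most $g$ edges lie on one such cycle. Delete all edges on these cycles. Each vertex loses at most $g$ edges, and $ct\lambda/2-gt\ge3$ for large $n$.
\end{proof}

{\bf Construction 1.} Let $W$ be a graph on $[h]$. Take a hypergraph from Lemma \ref{hypergraph}, with $n$ large. As in \cite{NR,AS}, plant a copy of $W$ on each edge, sending $i$ to its $i$th vertex. The union $G(W,g,\eps)$ of the planted copies has the following properties.
\begin{enumerate}[(G1)]
\item The planted copies are induced and edge-disjoint. Every $2$-connected subgraph of order at most $g$ lies in one of them.
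\item If $w\in V(W)$ and $S$ is a vertex set with $\eps n\le|S|<n$, then some planted copy has $w$ outside $S$ and all other vertices in $S$.
\item Fewer than $n/2$ vertices lie within distance two of any given vertex.
\end{enumerate}
Only the second part of (G1) needs an argument. A cycle of length at most $g$ that is not in one planted copy splits into maximal paths within planted copies. These give a closed walk of length at most $2g$ in the incidence graph with no immediate reversal, contradicting the girth. It remains to recall that any two edges of a $2$-connected graph lie on a common cycle.

For an exceptional graph $H$ we use the following notation. The vertex $u$ is a cut vertex with a unique non-neighbour $v$. The component of $H-u$ containing $v$ is $C$, and
$$Q=C-v,\qquad D=H-u-C.$$
Thus $Q$ and $D$ are nonempty, $u$ is complete to both, and there are no edges between $C$ and $D$.

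\begin{lemma}\label{structure}
Let $H$ be exceptional.
\begin{enumerate}[(a)]
\item Every nontrivial module of $H$ lies in $Q$ or in $D$.
\item If $|D|=1$ and $|Q|\ge2$, then $H$ has exactly one block of order at least three. This block is $H-D$ if $\deg v\ge2$. If $\deg v=1$, it is $H-D-v$, and $Q$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ be a nontrivial module and suppose that $u\in X$. If $X$ meets $C$, then it contains $D$, and if it meets $D$, then it contains $Q$. So $X$ contains both $D$ and $Q$. Since $v$ has a neighbour in $Q$ and is not adjacent to $u$, we get $X=V(H)$, a contradiction. Hence $u\notin X$. Then $v\notin X$, since $v$ is the only non-neighbour of $u$. If $X$ meets $Q$, some vertex of $C-X$ has a neighbour in $X$. That vertex has no neighbour in $D$, so $X$ misses $D$.

(b) If $\deg v\ge2$, then $H-D$ stays connected after the deletion of any vertex. If $\deg v=1$, then $Q$ is connected, so $u\vee Q$ is $2$-connected. All remaining edges are pendant.
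\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}
The class $\Forb(H)$ is vertex Ramsey if and only if $\Forb(\ov H)$ is. We first recall the positive cases. Let $B$ be $H$-free and let $k\ge2$.

If $H$ is $2$-connected, then $G(B+K_1,|H|,1/k)$ is $H$-free by (G1). In any $k$-colouring its largest colour class contains $B$ by (G2).

If $H$ is prime, then $\Forb(H)$ is closed under substitution. Let $A_1=B$, and obtain $A_k$ by substituting $A_{k-1}$ for every vertex of $B$. In a $k$-colouring of $A_k$, either some substituted graph misses a colour and induction applies, or all of them contain the first colour. In both cases there is a monochromatic $B$.

If $H=P_3$, then $B$ is an induced subgraph of a disjoint union of $m$ copies of $K_m$ for some $m$. A disjoint union of $km$ copies of $K_{km}$ is Ramsey for it.

Now let $H$ satisfy none of the conditions of the theorem, so $|H|\ge4$. We claim that $H$ or $\ov H$ has a dominating cut vertex or is exceptional, as observed in \cite{RS}. We may assume that $H$ is connected. Let $u$ be a cut vertex. Then $\ov H-u$ has a spanning complete bipartite subgraph. If $\ov H$ is disconnected, $u$ is therefore dominating in $H$. Otherwise $\ov H$ has a cut vertex $z\ne u$. If $\ov H-u-z$ is connected, then $z$ is the only neighbour of $u$ in $\ov H$, and $H$ is exceptional. If not, then $\{z\}$ is one side of the complete bipartite subgraph. Thus $u$ is the only non-neighbour of $z$ in $\ov H$, and $\ov H$ is exceptional.

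In the case of a dominating cut vertex, $\Forb(H)$ is not vertex Ramsey by the theorem of R\"odl and Sauer \cite{RS} stated in the introduction. In the exceptional case we apply Theorem \ref{amalgam} and Lemma \ref{ramsey-amalgam}. \qed

\section{Proof of Theorem \ref{amalgam}}\label{sec:amalgam}
Let $H$ be exceptional and not prime, and put $s=|H|$. The only exceptional graph on at most four vertices is $P_4$, so $s\ge5$.

Suppose that $D$ is a single vertex $d$, and let $C'$ be the component of $\ov C$ containing $v$. If $C'$ misses at least two vertices of $\ov C$, then $\ov H$ is exceptional with cut vertex $d$, and those vertices play the role of $D$. The conclusion of the theorem is invariant under complementation. So we may assume that
\begin{equation}\label{normal}
|D|\ge2,\qquad\text{or}\qquad |D|=1\ \text{ and }\ |C'|\ge|C|-1.
\end{equation}
If $|D|\ge2$, let $X=V(D)$. Otherwise let $X$ be any nontrivial module, which lies in $Q$ by Lemma \ref{structure}. We also write $X$ for $H[X]$. Let $H_x$ be obtained from $H$ by deleting all vertices of $X$ but one, called $x$. Let $F$ and $R$ be the subgraphs of $H_x-x$ induced by the neighbours and the non-neighbours of $x$, respectively. When $|D|\ge2$, the graph $F$ is the single vertex $u$ and $R=C$.

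Let $L(\eps)$ be the complement of
$$G\big(\,\ov{H-D}+\ov D+\ov F,\ s,\ \eps\big).$$
Call the copies of $F$ that come from the last summand \emph{marked}, counting copies with the same vertex set once. Let $S$ be a set of at least $\eps|L(\eps)|$ of its vertices. By (G2), the following hold.
\begin{enumerate}[(L1)]
\item $S$ contains a copy of $C$, a copy of $D$, and a marked copy of $F$.
\item If $S$ is a proper subset, some copy of $H-D$ has $u$ outside $S$ and $C$ inside $S$.
\item If $S$ is a proper subset, some copy of $C$ has $v$ outside $S$ and $Q$ inside $S$.
\end{enumerate}

{\bf Construction 2.} Let $L=L(\eps)$ and fix a root $y\in V(L)$. Call a vertex of $L$ \emph{far} if its distance from $y$ in $\ov L$ is at least three. We define a graph $B_1(\eps)$ by describing its complement. Start with $\ov L$. For each marked copy of $F$ consisting of far vertices, add a new copy of $\ov R$. Join it to $y$ and to that marked copy so that the three together induce $\ov{H_x}$, with $y$ in the role of $x$. If $|D|\ge2$, add also a disjoint copy $\ov{L'}$ of $\ov L$ and join all its vertices to $y$. The complement has no other edges.

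\begin{lemma}\label{free}
The graph $B_1(\eps)$ is $H$-free, and hence so is $L(\eps)$.
\end{lemma}

\begin{proof}
We work in the complement and put $J=\ov H$.

Assume first that $|D|\ge2$. The graph $J-u=\ov C\vee\ov D$ is $2$-connected, has order $s-1$, and has each edge on a cycle of length at most four. The summands planted in $\ov L$ have order at most $s-2$, so neither $\ov L$ nor $\ov{L'}$ contains $J-u$.

Each far vertex $w$ has one copy of $\ov C$ attached to it, by a single edge. A cycle through this edge passes through $y$ and returns to $w$ along a path of length at least three. So it has length at least five, and no copy of $J-u$ uses such an edge. Without these edges, our graph consists of $\ov L$, copies of $y\vee\ov C$, and $y\vee\ov{L'}$, glued at $y$. As $|C|+1\le s-2$, any copy of $J-u$ lies in $y\vee\ov{L'}$. Its vertex $v$ is not $y$, because $v$ is not dominating in $J-u$. Since $u$ is adjacent to $v$ in $J$, any copy of $J$ lies in $y\vee\ov{L'}$ as well. But $J$ has no dominating vertex, so this copy lies in $\ov{L'}$, a contradiction.

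Now assume that $D=\{d\}$. We first note that $X\subseteq V(C')$. Indeed, $X$ meets $C'$ by \eqref{normal} and misses $v$. So some vertex of $C'-X$ is complete to $X$ in $J$, and it has no neighbour in $\ov C-C'$. By \eqref{normal}, the only block of $J$ that is not a bridge is $d\vee C'$.

The complement of $B_1(\eps)$ is an edge-disjoint union of pieces, namely the planted copies of $J-d$, the completed copies of $\ov{H_x}$, and the remaining marked copies of $\ov F$. Every triangle lies in one piece. This follows from (G1) for triangles in $\ov L$, while a new vertex has all its neighbours in its own piece, which is induced. As $C'$ is connected, any two edges of $d\vee C'$ are linked by a sequence of triangles with consecutive ones sharing an edge. So a copy of $d\vee C'$ would lie in one piece. This is impossible, because each piece is an induced subgraph of $J$ that misses a vertex of the block $d\vee C'$.
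\end{proof}

Next we describe the second graph. In each of three cases below, we shall choose a graph $B$ with root $y$. In the first case we also declare some vertices of $B-y$ to be \emph{thick}; in the other cases no vertex is thick. Put $B_1=B_1(2^{-|B|-1})$. Obtain $B_2$ from $B$ by substituting $L(2^{-|B_1|})$ for each thick vertex. We shall check that $B_2$ is $H$-free and derive a contradiction from the assumption that $B_1$ and $B_2$ have an $H$-free amalgam.

Fix such an amalgam. In each substituted graph choose a largest set of vertices with the same neighbourhood in $B_1$, and call it the \emph{bag} of that thick vertex. By (L1), it contains copies of $C$ and $D$. Every other vertex of $B$ is its own bag. Each vertex of $B_1-y$ is complete or anticomplete to each bag, so it has a well-defined neighbourhood in $B$. Call a vertex of $B$ \emph{heavy} if its bag contains a copy of $D$. Thick vertices are heavy, and all vertices are heavy if $|D|=1$.

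From now on, $L$ and $L'$ denote the subgraphs of $B_1$ from Construction 2. Let $Z$ be a largest set of far vertices with the same neighbourhood in $B$, and let $Y$ be this neighbourhood. Then $y\in Y$. By (G3), $|Z|\ge2^{-|B|-1}|L|$, so (L1)--(L3) apply to all subsets of $V(L)$ containing $Z$.

Call an induced subgraph $A$ of $B$ a \emph{test graph} if $y\in V(A)$, $|A|\ge8$, and the following holds. For every $S\subseteq V(A)\setminus\{y\}$ with $|S|\ge|A|/(8s)$, the bags of $A$ contain a copy of $H-u$ with $v$ outside the bags of $S$ and all other vertices inside them.

\begin{lemma}\label{spread}
The set $Y$ has the following properties.
\begin{enumerate}[(a)]
\item Every heavy neighbour of $y$ in $B$ lies in $Y$.
\item If $a\in Y\setminus\{y\}$ is not adjacent to $y$, then every heavy neighbour of $a$ in $B$ lies in $Y$.
\item If $A$ is a test graph, then $|Y\cap V(A)|\le|A|/4$. Moreover, every non-neighbour of $y$ in $B_1-y$ has fewer than $|A|/(8s)$ neighbours in $A$.
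\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\notin Y$ be heavy. Its non-neighbours in $L$ include $Z$. If $b$ had a neighbour in $L$, then (L2), applied to these non-neighbours, would give a copy of $H$ with $D$ in the bag of $b$. So $b$ is anticomplete to $L$. Since $y\in V(L)$, this proves (a).

In (b), the neighbours of $a$ in $L$ include $Z$ but not $y$. By (L3), some copy of $C$ in $L$ has $Q$ complete to $a$ and $v$ not adjacent to $a$. If $a$ had a heavy neighbour $b\notin Y$, we would obtain $H$ by taking $u$ from the bag of $a$ and $D$ from the bag of $b$.

The second part of (c) follows by applying the definition of a test graph to the neighbourhood of the vertex in question, which would play the role of $u$. For the first part, take a marked copy of $F$ in $Z$ and the copy of $R$ added for it. This copy of $R$ is anticomplete to $y$. Let $S$ consist of the vertices of $Y\cap V(A-y)$ with no neighbour in it. If $|S|\ge|A|/(8s)$, then the bags of $S$ contain $Q+D$, and hence $X$. Together with our copies of $F$ and $R$ this gives $H$. Therefore
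\[
|Y\cap V(A)|\le1+(|R|+1)\frac{|A|}{8s}\le1+\frac{|A|}8\le\frac{|A|}4.\qedhere
\]
\end{proof}

{\bf Case 1: $|D|\ge2$, and $v$ has a non-neighbour in $Q$.}

The union of two intersecting modules is a module. So by Lemma \ref{structure}(a), the maximal proper modules partition $V(H)$, and $\{u\}$, $\{v\}$, $V(D)$ are among them. Let $P$ be the graph induced by one vertex from each, and let $d$ be its vertex in $D$. Then $P$ is exceptional, with parts $C_P$, $Q_P$, and $\{d\}$. The vertex $v$ has both a neighbour and a non-neighbour in $Q_P$. Note that the bag of a thick vertex contains a copy of every proper module of $H$.

Let $A=G(P-u,s,1/(8s))$ and let $y\in V(A)$. Attach a copy $\Delta$ of $P$ to $A$ by identifying its vertex $d$ with $y$. Join its vertex $v_\Delta$ to each non-neighbour of $y$ in $A-y$ by a new path of length $2s$. This is $B$. All its vertices are thick, except for $y$ and, when $\deg_Pv=1$, except for $v_\Delta$. By (G2), $A$ is a test graph.

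We claim that in every copy of $P$ in $B$, the image of $d$ is not thick. Let $M$ be the block of $P$ given by Lemma \ref{structure}(b). A copy of $M$ uses no edge of the new paths. It does not lie in $A$, by (G1), as every $2$-connected subgraph of $P-u$ lies in $M-u$. So it is the corresponding block $M_\Delta$ of $\Delta$. The image of $d$ is outside $M_\Delta$ and is adjacent to the image of $u$. If $\deg_Pv=1$, only $y$ and $v_\Delta$ can be such a vertex. If $\deg_Pv\ge2$, then $v_\Delta$ has two non-neighbours in $M_\Delta$ and is not the image of $u$. So the image of $d$ is $y$. This proves the claim.

Suppose that $B_2$ contains a copy of $H$. By Lemma \ref{free}, it does not lie in one substituted graph, so it meets each of them in a proper module or not at all. Hence any choice of one vertex from each maximal proper module projects to a copy of $P$ in $B$. By the claim, every vertex of $D$ is mapped to $y$ or $v_\Delta$. But $|D|\ge2$, and these two vertices have no common neighbour. Thus $B_2$ is $H$-free.

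By Lemma \ref{spread}(a), $Y$ contains all neighbours of $y$, including $u_\Delta$. It also meets the copy of $C_P$ in $\Delta$. Otherwise a copy of $D$ in $Z$ and the bags of $\Delta-y$ would give $H$.

We show that $v_\Delta\in Y$. If $v_\Delta$ is thick, this follows from Lemma \ref{spread}(b), since $C_P$ is connected. If it is not thick, then $Q_P$ is connected. Supposing $v_\Delta\notin Y$, we see in the same way that $Y$ contains the copy of $Q_P$ in $\Delta$. By (G2), $y$ has a neighbour $a$ in $A$, and $a\in Y$. Take $u$ from $Z$, take $D$ from the bag of $a$, and take $C$ from $v_\Delta$ and the bags of that copy of $Q_P$. This is a copy of $H$, a contradiction.

Finally, we apply Lemma \ref{spread}(b) along the new paths, starting at $v_\Delta$. We obtain $V(A)\subseteq Y$, contradicting Lemma \ref{spread}(c).

{\bf Case 2: $|D|=1$.}

Let $A=G(H-u,s,1/(8s))$ and let $y\in V(A)$. Attach a copy $\Delta$ of $H_x$ by identifying $x$ with $y$. Join every two non-neighbours of $y$ in the resulting graph by a new path of length $2s$. This is $B=B_2$, and $A$ is a test graph by (G2).

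Since $X$ lies in $Q$, Lemma \ref{structure}(b) applies to $H$. Let $M$ be the block it gives. A copy of $M$ in $B$ would avoid the new paths, and so would lie in $\Delta$ or in a planted $H-u$. Both are induced subgraphs of $H$ missing a vertex of $M$, so neither contains $M$. Thus $B$ is $H$-free.

All vertices of $B$ are heavy, so $Y$ contains all neighbours of $y$. It also contains a non-neighbour of $y$ in $\Delta-y$. Otherwise $\Delta-y$ and a copy of $X$ in $Z$ would induce $H$. The non-neighbours of $y$ induce a connected subgraph of $B$. Hence $Y=V(B)$ by Lemma \ref{spread}(b), contradicting Lemma \ref{spread}(c).

{\bf Case 3: $|D|\ge2$, and $v$ is complete to $Q$.}

Suppose first that $|Q|=1$ and $D$ has no edges. Let $B=A$ be a cycle of length $16s^2$. It is $H$-free, as $\deg u\ge3$. It is also a test graph. Indeed, given a proper subset $S$ with $|S|\ge2s$, choose an edge leaving $S$. At least $2s-4$ vertices of $S$ are neither on this edge nor adjacent to it, and they include an independent set of size $s-3=|D|$. By Lemma \ref{spread}(c), $1\le|Y|\le|A|/4$. So some vertex of $Y$ is followed on the cycle by two vertices outside $Y$. These three vertices and a copy of $D$ in $Z$ induce $H$, a contradiction.

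Now suppose that $|Q|\ge2$ or $D$ has an edge. Put $K=H-D$. For each component $D'$ of $D$, call $u\vee D'$ a \emph{cone}. We choose graphs $F_0$ and $F_1$, both rooted at $u$, as follows.
\begin{enumerate}[(i)]
\item If some cone has no copy in $K$, let $F_0=F_1=K$.
\item If every cone has a copy in $K$ and none is isomorphic to $K$, let $F_0=F_1=H-C$.
\item If every cone has a copy in $K$ and some cone is isomorphic to $K$, let $F_0=K$ and $F_1=H-C$.
\end{enumerate}
In (ii) and (iii) we have $|Q|\ge2$, since otherwise $K=P_3$ and some cone contains a triangle. So $K$ is $2$-connected in these two situations.

We use Construction 1 with two layers, $0$ and $1$. Put the root of $F_j$ in layer $j$. Put any other vertex of $F_j$ in layer $1$ if it is dominating in $K$ (when $F_j=K$) or in its cone (when $F_j=H-C$), and in layer $0$ otherwise. For each $(i,j)\in\{0,1\}^2$, take also a copy of $H-u$ rooted at $v$, with $v$ in layer $i$ and all other vertices in layer $j$. In the disjoint union of these six graphs, identify the roots that lie in the same layer. Call the result $W$. Give both roots of $W$ the number $1$, and number its other vertices $2,\dots,h$.

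Take a hypergraph on a set $V$ of $n$ vertices from Lemma \ref{hypergraph}, with $g=s$ and $\eps=1/(8s)$. For each edge $(x_1,\dots,x_h)$, plant a copy of $W$ in $V\times\{0,1\}$ by sending a vertex with number $i$ and layer $j$ to $(x_i,j)$. Let $B=A$ be the resulting graph, let $y$ be any of its vertices, and let $\pi$ be the projection to $V$. No component of $W$ has two vertices with the same number, so the proof of (G1) applies to $A$.

We check that $A$ is $H$-free. In (i), choose a largest cone with no copy in $K$. It is not a single edge, so it is $2$-connected. A copy of it in $A$ would lie in a copy of $K$, $C$, or $D$, and therefore in a component of $D$. The cone over that component would be larger and would have no copy in $K$ either, a contradiction. In (ii), every block of $W$ has fewer than $|K|$ vertices, so $A$ has no copy of $K$. In (iii), every copy of $K$ in $A$ is a planted $F_0$ or a whole cone of a planted $F_1$. Its dominating vertices are therefore exactly its vertices in layer $1$. But in $H$, the vertex $u$ is dominating in one copy of $K$ and not dominating in another.

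Next, $A$ is a test graph. Let $S\subseteq V(A)\setminus\{y\}$ with $|S|\ge2n/(8s)$. Some layer $j$ contains at least $\eps n$ vertices of $S$. If $S$ does not contain that whole layer, apply Lemma \ref{hypergraph} to the projection of these vertices and its complement, and use the copy of $H-u$ indexed by $(j,j)$. Otherwise $y$ is in layer $1-j$. Take an edge with first vertex $\pi(y)$ and use the copy indexed by $(1-j,j)$.

Let $Z'$ be a largest set of vertices of $L'$ with the same neighbourhood in $A$, and let $Y'$ be that neighbourhood. In $B_1$, the set $Z'$ is complete to $Z$ and anticomplete to $y$. By (L1), both $Z$ and $Z'$ contain copies of $Q$ and $D$. By Lemma \ref{spread}(c), both $Y$ and $Y'$ have at most $n/2$ vertices.

Call a planted copy of $F_0$ or $F_1$ a \emph{petal} at its root. Every petal at $y$ has a non-root vertex in $Y\cup Y'$. Otherwise, if the petal is $K$, it forms $H$ with a copy of $D$ in $Z$. If it is $H-C$, it forms $H$ with a copy of $Q$ in $Z$ and one vertex of $Z'$. Three edges have first vertex $\pi(y)$, and each carries a petal at $y$. So we can choose $(Y^*,Z^*)$ among $(Y,Z)$ and $(Y',Z')$ such that $Y^*$ contains non-root vertices $z_1$ and $z_2$ of the petals on two of these edges, $e_1$ and $e_2$.

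Apply Lemma \ref{hypergraph} with
$$T=\pi(Y^*)\setminus\{\pi(y)\},\qquad S=V\setminus(T\cup\{\pi(y)\}).$$
We obtain an edge $e$ avoiding $\pi(y)$ and a petal on $e$ whose root is its only vertex in $Y^*$. If this petal is $K$, it forms $H$ with a copy of $D$ in $Z^*$. So it is $H-C$.

Suppose that each of $z_1,z_2$ lies in this petal or has a neighbour in it. Then the incidence graph has walks of length at most four from $e_1$ to $e$ and from $e_2$ to $e$, both avoiding $\pi(y)$. Together with $\pi(y)$ they give a cycle of length at most ten, whereas $g\ge5$. Hence some $z_i$ is outside the petal and anticomplete to it. The petal, a copy of $Q$ in $Z^*$, and $z_i$ in the role of $v$ induce $H$. This contradiction completes the proof. \qed

\section{Concluding remarks}\label{sec:remarks}
Both $2$-connectivity and primality can be tested in polynomial time. By Theorem \ref{main}, the same holds for deciding whether $\Forb(H)$ is vertex Ramsey. If $H$ is a tree, the property fails exactly when $H$ is a star with at least three edges or arises from such a star by subdividing one edge once.

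The positive cases come from two operations, planting along a hypergraph of large girth and substitution. Theorem \ref{main} shows that, apart from $P_3$ and up to complementation, one of these operations establishes the Ramsey property whenever it holds. We do not know a corresponding description for two forbidden graphs; see \cite{K,S} for results in that direction.

\end{document}
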